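\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Cor}[Def]{Corollary}
\newtheorem*{Conj}{Conjecture}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\Greg}{\mathcal G_{\mathrm{reg}}}
\newcommand{\bM}{\mathbf M}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\cur}[1]{[\![#1]\!]}

\title[Smooth or stable minimal hypersurfaces]{Smooth or stable minimal hypersurfaces for generic metrics in dimensions $9$, $10$ and $11$}
\author{Claude}
\date{Autonomous unpublished manuscript}

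\begin{document}

\begin{abstract}
Let $M^{n+1}$ be a closed manifold of dimension $9$, $10$ or $11$ with $H_n(M;\ZZ_2)=0$. We show that for a generic metric, with no curvature assumption, either $M$ contains a smooth closed embedded minimal hypersurface, or its least area minimal hypersurfaces are stable and locally area minimizing away from a single connected component of the singular set. The main step is a smoothing theorem for singular minimal hypersurfaces of any index, which need not be locally minimizing. We are not able to exclude the second alternative.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the min-max theory of Almgren, Pitts \cite{Pit81} and Schoen--Simon \cite{SS81}, every closed Riemannian manifold $(M^{n+1},g)$ with $n\ge2$ contains a closed embedded minimal hypersurface. It is smooth if $n+1\le 7$, and in general it has a singular set of dimension at most $n-7$. In dimension $8$, Li--Wang \cite{LW22} proved that for a generic metric no locally stable minimal hypersurface has singularities. They proposed the following in all dimensions.

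\begin{Conj}[Full generic regularity]
Min-max minimal hypersurfaces of a $C^\infty$-generic metric on a closed manifold have no singular points.
\end{Conj}

For $n+1\ge 9$, even the following consequence is open.

\begin{Conj}[Generic existence]
A $C^\infty$-generic metric on a closed manifold admits a smooth closed embedded minimal hypersurface.
\end{Conj}

This paper concerns the second conjecture, in the case where minimization in homology gives nothing. Throughout, $M^{n+1}$ is a closed connected manifold with
\[
9\le n+1\le 11,\qquad H_n(M;\ZZ_2)=0 .
\]
For instance, $M$ may be any simply connected closed manifold of these dimensions. A \textbf{minimal hypersurface} is a connected smooth embedded hypersurface $\Sigma$ of finite area which is stationary in $M$, and whose singular set $\Sing(\Sigma):=\overline\Sigma\setminus\Sigma$ has Hausdorff dimension at most $n-7$. We always include the removable singularities in $\Sigma$. We denote the one-parameter min-max width by $W(g)$.

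Roughly speaking, a compact set $S\subset\Sing(\Sigma)$ is \textbf{repelling} if, inside every neighborhood of $S$ and toward each of the two sides of $\Sigma$, the area can be lowered without first climbing over a barrier. See Definition \ref{Def_Rep}. Our main result is the following.

\begin{Thm}\label{Thm_Main}
For every $g$ in an open and dense set of smooth metrics on $M$, one of the following holds.
\begin{enumerate}[(I)]
\item $(M,g)$ contains a smooth closed embedded nondegenerate minimal hypersurface.
\item Every minimal hypersurface in $(M,g)$ has a repelling connected component in its singular set, and the closures of any two minimal hypersurfaces meet. The least area of a minimal hypersurface is attained and equals $W(g)$. If $\Sigma$ has area $W(g)$, then $\Sigma$ is stable, exactly one connected component $S$ of $\Sing(\Sigma)$ is repelling, and $\Sigma$ is area minimizing near every point of $\overline\Sigma\setminus S$.
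\end{enumerate}
\end{Thm}

We call a minimal hypersurface $\Sigma\subset(M,g)$ \textbf{smoothable} if there are metrics $g_j\to g$ in $C^\infty$ and smooth closed embedded $g_j$-minimal hypersurfaces which converge to $\Sigma$ as varifolds. Theorem \ref{Thm_Main} rests on the next result, in which nothing is assumed about the Morse index or the tangent cones.

\begin{Thm}\label{Thm_Smoothing}
If no connected component of $\Sing(\Sigma)$ is repelling, then $\Sigma$ is smoothable. In particular, this holds if each component of $\Sing(\Sigma)$ has a neighborhood in which $\Sigma$ minimizes area on at least one side.
\end{Thm}

\begin{Rem}
These results fall short of both conjectures. We do not know whether (II) can hold on a nonempty open set of metrics, and in case (I) we do not claim that the smooth hypersurface realizes the width. The upper bound on the dimension is used only through Theorem \ref{Thm_Plateau}, so both theorems extend to every higher dimension in which generic regularity holds for the Plateau problem.
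\end{Rem}

Generic regularity for area minimizers goes back to Hardt--Simon \cite{HS85} and Smale \cite{Sma93} in dimension $8$. It was extended to dimensions $9$ and $10$ by Chodosh--Mantoulidis--Schulze \cite{CMS23}, and to dimension $11$ by these authors and Wang \cite{CMSW25}. This gives generic existence up to dimension $11$ on oriented manifolds with $H_n(M;\ZZ)\neq0$. Without homology, generic existence in dimension $8$ is due to Chodosh--Liokumovich--Spolaor \cite{CLS22} for positive Ricci curvature, and to Li--Wang \cite{LW20} in general. The closest work to ours is that of Caniato--Gaudet--Sarnataro--Schulze--Talipov \cite{CGSST26}, who proved generic existence in dimensions $9$, $10$ and $11$ for positive Ricci curvature. In their setting the min-max hypersurface is unstable, and for that reason it minimizes area near its singular set.

Several ideas here come from these papers. The reduction to the Plateau problem in Proposition \ref{Prop_Min} is that of \cite{CGSST26}. The use of one-sided deformations with small barriers, the combination of two deformations with disjoint supports, and the conformal surgery appear in \cite{CLS22}. The comparison between the width and the least area follows the pattern of \cite{MR17,Son18}. What we add is the smoothing of singular sets which are neither isolated nor minimizing, and the resulting alternative for arbitrary metrics.

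\subsection{Outline of the proof}
Suppose that $\Sigma$ cannot be pushed to one side near its singular set. After a small conformal change, deformations to that side which raise the area only slightly are trapped near $\Sigma$. We bend $\Sigma$ toward that side along a collar in the regular part, and use the result as an obstacle. A local minimizer above the obstacle stays close to $\Sigma$, and by the maximum principle it does not touch the obstacle. It is therefore minimizing on both sides near its own singular set, and generic regularity for the Plateau problem applies to it.

If a metric cannot be approximated by metrics satisfying (I), every minimal hypersurface can thus be pushed both ways. Nothing stops the descent afterwards, so each one lies on top of an almost optimal descent to $\emptyset$ and to $M$. For a hypersurface of area $W(g)$, any further small gain of area away from the repelling component would then produce a sweepout below the width.

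\subsection{Organization of the paper}
Section \ref{Sec_Prelim} collects notation, quoted results, and two lemmas on obstacle problems. Part \ref{Part_Main} introduces repelling singularities, proves Theorem \ref{Thm_Main} assuming the smoothing results, and gives applications. The smoothing results are proved in Part \ref{Part_Tech}.

\section{Preliminaries}\label{Sec_Prelim}

We refer to \cite{Sim83,Mag12} for background. We use the following notation.
\begin{itemize}
\item $\Greg$: the set of smooth metrics on $M$ which admit a smooth closed embedded nondegenerate minimal hypersurface;
\item $P(F)$, $\partial^*F$, $\partial F$: the perimeter of a Caccioppoli set $F$, its reduced boundary, and the support of its perimeter measure;
\item $[A,B]$: the class of Caccioppoli sets $F$ with $A\subset F\subset B$ up to null sets;
\item a \emph{path}: an $L^1$-continuous family $(F_t)$ of Caccioppoli sets, whose \emph{height} is $\sup_tP(F_t)$;
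\item $W(g)$: the infimum of the heights of paths from $\emptyset$ to $M$;
\item $F$ is \emph{minimizing in} an open set $U$: $P(F)\le P(F')$ whenever $F\Delta F'\Subset U$;
\item $H$: the mean curvature of a boundary, signed so that an outward variation with speed $\psi$ changes the area at the rate $\int H\psi$.
\end{itemize}

The set $\Greg$ is open by the implicit function theorem. If $\Sigma$ is a smooth closed minimal hypersurface, a conformal factor equal to $e^{2\varepsilon\operatorname{dist}(\cdot,\Sigma)^2}$ near $\Sigma$ keeps it minimal and shifts its Jacobi spectrum by $2n\varepsilon$. Hence
\begin{equation}\label{Equ_Closure}
\text{if $(M,g)$ contains a smoothable minimal hypersurface, then } g\in\overline{\Greg}.
\end{equation}

Since $H_n(M;\ZZ_2)=0$, the manifold $M$ is orientable, $H_n(M;\ZZ)=0$, and every minimal hypersurface $\Sigma$ bounds mod $2$. By the constancy theorem, $M\setminus\overline\Sigma$ has exactly two connected components. We write $\Sigma=\partial E$ when $E$ is one of them.

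\subsection{Quoted results}

\begin{Lem}[{\cite[Lemma 1.12]{CLS22}}]\label{Lem_Interp}
For all $\Lambda,\varepsilon>0$ there is $\delta>0$ with the following property. If $P(F),P(F')\le\Lambda$ and $\vol(F\Delta F')\le\delta$, then $F$ and $F'$ are joined by a path in $[F\cap F',F\cup F']$ of height at most $\max\{P(F),P(F')\}+\varepsilon$.
\end{Lem}

The reference treats $F\subset F'$ and gives a nested path. In general one passes through $F\cap F'$ or $F\cup F'$. One of these has perimeter at most $\max\{P(F),P(F')\}$, because $P(F\cap F')+P(F\cup F')\le P(F)+P(F')$.

\begin{Thm}[{\cite{Pit81,SS81}; see \cite[Remark 2.21 and Appendix A]{CGSST26}}]\label{Thm_Minmax}
There are minimal hypersurfaces $\Sigma_1,\dots,\Sigma_l$, with $l\ge1$, and positive integers $m_i$ such that $W(g)=\sum_i m_i\cH^n(\Sigma_i)$.
\end{Thm}

\begin{Thm}[{\cite{CMS23,CMSW25}; see \cite[Conjecture 1 and Theorem B.2]{CGSST26}}]\label{Thm_Plateau}
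Let $N$ be a closed oriented Riemannian manifold of dimension $9\le n+1\le11$. Let $\Gamma\subset N$ be a smooth closed oriented null-homologous $(n-1)$-dimensional submanifold. Then there are $\Gamma_j\to\Gamma$ in $C^\infty$ such that every area minimizing integral current with boundary $\cur{\Gamma_j}$ is a smooth compact embedded hypersurface with multiplicity one.
\end{Thm}

We also use two strong maximum principles.
\begin{enumerate}
\item[(SW)] \cite{SW89,Whi10} Let $N$ be a Riemannian manifold with smooth boundary whose mean curvature vector points weakly into $N$. Let $V$ be a codimension one varifold in $N$ with $\delta V(X)\ge0$ for all compactly supported $X$ pointing weakly into $N$ along $\partial N$. If $\spt V$ meets a connected component of $\partial N$, then it contains that component, and that component is minimal.
\item[(Il)] \cite[Theorem A]{Ilm96} If the supports of two stationary integral $n$-varifolds in an open subset of $M$ meet in an $\cH^{n-2}$-null set, then they are disjoint.
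\end{enumerate}

\subsection{Obstacle problems}

\begin{Lem}\label{Lem_Descent}
Let $F_0\in[A,B]$ and $a>P(F_0)$. Then there are $G\in[A,B]$ and $\delta>0$ such that:
\begin{enumerate}[(i)]
\item $F_0$ is joined to $G$ by a path in $[A,B]$ of height less than $a$;
\item $P(G)\le P(G')$ for all $G'\in[A,B]$ with $\vol(G\Delta G')\le\delta$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\mathcal K$ be the class of sets satisfying (i), and let $m:=\inf_{\mathcal K}P<a$. Take $\delta$ from Lemma \ref{Lem_Interp} with $\Lambda=a$ and $\varepsilon=(a-m)/3$. A minimizing sequence $F_i\in\mathcal K$ subconverges in $L^1$ to some $G\in[A,B]$ with $P(G)\le m$. For large $i$, the set $F_i$ is joined to $G$ in $[A,B]$ at height at most $m+2\varepsilon<a$. So $G\in\mathcal K$ and $P(G)=m$. A set $G'$ violating (ii) would belong to $\mathcal K$ for the same reason, which contradicts the definition of $m$.
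\end{proof}

\begin{Lem}\label{Lem_Max}
Let $U,A\subset M$ be open, with $A$ of finite perimeter. Suppose that $\partial A\cap U$ is the disjoint union of a smooth hypersurface $\Sigma_A$ with $H\le0$ and a relatively closed set $Z$ of dimension at most $n-7$, and that $\partial A$ is stationary near $Z$. Let $G\supset A$ and $\delta>0$ be such that $P(G)\le P(G')$ whenever $G'\supset A$, $G\Delta G'\Subset U$ and $\vol(G\Delta G')\le\delta$.
\begin{enumerate}[(i)]
\item If a connected component $\Sigma'$ of $\Sigma_A$ meets $\partial G$, then $H\equiv0$ on $\Sigma'$ and $\cH^n(\Sigma'\setminus\partial^*G)=0$.
\item If $\Sigma_A\cap\partial G=\emptyset$, then $\partial G\cap\overline A\cap U=\emptyset$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Let $X$ be a vector field with compact support in $U\setminus Z$ which points weakly out of $A$ along $\Sigma_A$. For short positive times its flow takes $G$ to admissible competitors. So (SW) applies in $U\setminus(A\cup Z)$, and gives $\Sigma'\subset\partial G$ and $H\equiv0$ on $\Sigma'$.

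Let $G'$ be any set that agrees with $G$ outside a small ball centered on $\Sigma'$. Since $\partial A$ is smooth in that ball,
\[
P(G)\le P(G'\cup A)\le P(G')+P(A)-P(G'\cap A)\le P(G')+C\vol(A\setminus G').
\]
Thus $G$ is an almost minimizer near $\Sigma'$, and $\partial G\setminus\partial^*G$ is $\cH^n$-null there.

(ii) In $U\setminus Z$, the set $\partial G$ avoids $\overline A$. So $G$ is locally minimizing and $\partial^*G$ is stationary there. Comparison with $G\cup B_r$ gives $P(G;B_r)\le Cr^n$ for small balls in $U$. As $\cH^{n-1}(Z)=0$, the usual cut-off argument shows that $\partial^*G$ is stationary across $Z$. Now apply (Il) to $\partial G$ and $\partial A$ near $Z$.
\end{proof}

\part{Generic Existence}\label{Part_Main}

\section{Repelling Singularities}

\begin{Def}\label{Def_Rep}
Let $\Sigma=\partial E$ be a minimal hypersurface and let $K\subset M$ be compact. We say that $E$ is \textbf{pushable in $K$} if there is $\gamma>0$ with the following property. For every $\eta>0$ there is a path $(F_t)_{t\in[0,1]}$ in $[E,E\cup K]$ with
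\[
F_0=E,\qquad \sup_tP(F_t)\le P(E)+\eta,\qquad P(F_1)\le P(E)-\gamma .
\]
A nonempty compact set $S\subset\Sing(\Sigma)$ is \textbf{repelling} if both $E$ and $M\setminus\overline E$ are pushable in every compact neighborhood of $S$.
\end{Def}

If $E$ is not pushable in $K$, then it is not pushable in any compact subset of $K$. Not being pushable is weaker than minimizing on one side, since it allows competitors of smaller area arbitrarily close to $E$.

Theorem \ref{Thm_Smoothing} will be reduced to the following special case, which is proved in Section \ref{Sec_PfMin}.

\begin{Prop}\label{Prop_Min}
Let $\Sigma=\partial E$ be a minimal hypersurface. If $E$ is minimizing in a neighborhood of $\Sing(\Sigma)$, then $\Sigma$ is smoothable.
\end{Prop}

\begin{Cor}\label{Cor_LocMin}
Let $G$ be a Caccioppoli set with $\partial G\ne\emptyset$. Suppose there are an open set $U\supset\partial G$ and $\delta>0$ such that $G$ is minimizing in every open subset of $U$ of volume at most $\delta$. Then $g\in\overline{\Greg}$.
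\end{Cor}

\begin{proof}
By regularity theory, monotonicity and (Il), $\partial G$ is a finite disjoint union of closures of minimal hypersurfaces. Let $\Sigma=\partial E$ be one of them. Near $\overline\Sigma$, the set $E$ agrees with $G$ or with its complement. So $E$ is minimizing in a small neighborhood of $\overline\Sigma$. Apply Proposition \ref{Prop_Min} and \eqref{Equ_Closure}.
\end{proof}

\section{Proof of Main Theorem}

The union of $\Greg$ and the complement of $\overline{\Greg}$ is open and dense. So it suffices to prove (II) for every metric
\[
g\notin\overline{\Greg}.
\]
We fix such a metric in this section and write $W=W(g)$. By Theorem \ref{Thm_Smoothing} and \eqref{Equ_Closure}, the singular set of every minimal hypersurface has a repelling component. This is the first assertion of (II).

\begin{Lem}\label{Lem_Frankel}
The closures of any two minimal hypersurfaces meet.
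\end{Lem}

\begin{proof}
Otherwise we can write them as $\Sigma_1=\partial E_1$ and $\Sigma_2=\partial E_2$ with $\overline{E_1}\subset E_2$. Let $G$ minimize $P$ in $[E_1,E_2]$. Since $\Sigma_1$ has a repelling component, $E_1$ is pushable in a compact subset of $E_2$, and therefore $P(G)<P(E_1)$. By Lemma \ref{Lem_Max} with $A=E_1$ and $U=E_2$, it follows that $\partial G\cap\overline{E_1}=\emptyset$. The same argument for the complements shows that $\partial G\subset E_2$. Now Corollary \ref{Cor_LocMin}, with $U=E_2\setminus\overline{E_1}$, contradicts the choice of $g$.
\end{proof}

\begin{Lem}\label{Lem_Runaway}
Let $\Sigma=\partial E$ be a minimal hypersurface, and suppose that $P(F)<P(E)$. If $F\supset E$, then $F$ is joined to $M$ by a path of height less than $P(E)$. If $F\subset E$, then $F$ is joined to $\emptyset$ by such a path.
\end{Lem}

\begin{proof}
By taking complements, it is enough to treat $F\supset E$. Lemma \ref{Lem_Descent}, applied in $[E,M]$ with $a=P(E)$, joins $F$ at height less than $P(E)$ to a local minimizer $G$ in this class. In particular $P(G)<\cH^n(\Sigma)$. By Lemma \ref{Lem_Max}, $\partial G\subset M\setminus\overline E$. Corollary \ref{Cor_LocMin} then forces $\partial G=\emptyset$, so $G=M$.
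\end{proof}

\begin{Lem}\label{Lem_Least}
Every minimal hypersurface has area at least $W$, and equality is attained.
\end{Lem}

\begin{proof}
Let $\Sigma=\partial E$, and let $K$ be a compact neighborhood of a repelling component. By Definition \ref{Def_Rep} there is $\gamma>0$ such that for every $\eta>0$ we have a path $(E_t)_{t\in[-1,1]}$ with
\begin{equation}\label{Equ_Path}
\begin{gathered}
E_{-1}\subset E=E_0\subset E_1,\qquad E_t\Delta E\subset K,\\
P(E_t)\le P(E)+\eta,\qquad P(E_{\pm1})\le P(E)-\gamma .
\end{gathered}
\end{equation}
By Lemma \ref{Lem_Runaway}, it extends to a path from $\emptyset$ to $M$ of height at most $P(E)+\eta$. Hence $W\le P(E)$. It follows that $l=1$ and $m_1=1$ in Theorem \ref{Thm_Minmax}.
\end{proof}

\begin{Lem}\label{Lem_Elsewhere}
Let $\Sigma=\partial E$ have area $W$, and let $K$ be a compact neighborhood of a repelling component of $\Sing(\Sigma)$. Then there is $\delta>0$ such that $P(E)\le P(F)$ whenever $E\Delta F\Subset M\setminus K$ and $\vol(E\Delta F)\le\delta$.
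\end{Lem}

\begin{proof}
Let $\gamma$ be as in \eqref{Equ_Path}, and take $\delta$ from Lemma \ref{Lem_Interp} with $\Lambda=W$ and $\varepsilon=\gamma/2$. Suppose that $F$ is as in the statement and $P(F)=W-\beta$ with $\beta>0$. Take the path \eqref{Equ_Path} with $\eta=\beta/2$, and let $F_t$ agree with $E_t$ in $K$ and with $F$ outside $K$. The two modifications of $E$ have disjoint compact supports, so
\[
P(F_t)=P(E_t)-\beta\le W-\beta/2 .
\]
The sets $F_{\pm1}$ and $E_{\pm1}$ have perimeter at most $W-\gamma$, and $\vol(F_{\pm1}\Delta E_{\pm1})\le\delta$. So $F_{\pm1}$ is joined to $E_{\pm1}$ at height at most $W-\gamma/2$. By Lemma \ref{Lem_Runaway}, $E_{-1}$ is joined to $\emptyset$ and $E_1$ is joined to $M$ at height less than $W$. Concatenating gives a path from $\emptyset$ to $M$ of height less than $W$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Main}]
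In view of Lemmas \ref{Lem_Frankel} and \ref{Lem_Least}, only the last sentence of (II) remains. Let $\Sigma$ have area $W$, and let $S$ be a repelling component. Any compact set disjoint from $S$ is disjoint from some compact neighborhood $K$ of $S$, so Lemma \ref{Lem_Elsewhere} applies to modifications supported in it. We use this three times.

First, $\Sigma$ is minimizing in a small ball about each point of $\overline\Sigma\setminus S$. Second, for $\varphi\in C_c^\infty(\Sigma)$ and small $t$, the normal graph of $t\varphi$ has area at least $W$, so $\Sigma$ is stable. Third, any other component of $\Sing(\Sigma)$ has a neighborhood, of small volume, in which $\Sigma$ is minimizing. That component is therefore not repelling.
\end{proof}

\section{Applications}

The first two statements below need no curvature assumption. The third extends the generic existence theorem of \cite{CGSST26} to an open set which contains all metrics of nonnegative Ricci curvature.

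\begin{Cor}
Let $g$ be a smooth metric on $M$.
\begin{enumerate}[(i)]
\item Suppose that $(M,g)$ contains two minimal hypersurfaces with disjoint closures, or one of area less than $W(g)$, or an unstable one of area $W(g)$. Then $g\in\overline{\Greg}$.
\item Suppose that every stable minimal hypersurface of area at most $W(g)$ is smooth. Then $\Greg$ is dense in a neighborhood of $g$.
\item The conclusion of (ii) holds if $\Ric_g\ge0$.
\end{enumerate}
\end{Cor}

\begin{proof}
We have shown that (II) holds for every metric outside $\overline{\Greg}$, which gives (i).

If (ii) fails, there are $g_j\to g$ with singular stable $g_j$-minimal hypersurfaces $\Sigma_j$ of area $W(g_j)\to W(g)$. By the compactness theorem of \cite{SS81}, a subsequence converges to a sum, with multiplicities, of disjoint stable minimal hypersurfaces of area at most $W(g)$. These are smooth by assumption. The sheeting theorem of \cite{SS81} then shows that $\Sigma_j$ is smooth for large $j$, a contradiction.

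For (iii), the singular set of a stable minimal hypersurface has zero capacity, so the constant function may be used in the stability inequality. The hypersurface is thus totally geodesic. Its tangent cones are hyperplanes, and it is smooth by the sheeting theorem. So (ii) applies.
\end{proof}

\part{Technical Work}\label{Part_Tech}

In this part, $\Sigma=\partial E$ is a minimal hypersurface with $\Sing(\Sigma)\ne\emptyset$, since otherwise there is nothing to prove. We fix a smooth function $\phi\ge0$ on $M$ whose zero set is exactly $\overline\Sigma$, and put
\[
g_\varepsilon:=(1+\varepsilon\phi)^{2/n}g,\qquad
P_\varepsilon(F):=P(F)+\varepsilon\int_{\partial^*F}\phi\,d\cH^n .
\]
Thus $P_\varepsilon$ is the perimeter for $g_\varepsilon$. Since $\phi$ and $d\phi$ vanish on $\overline\Sigma$, the hypersurface $\Sigma$ is $g_\varepsilon$-minimal and $P_\varepsilon(E)=P(E)$. By a diagonal argument, to show that $\Sigma$ is smoothable for $g$, it is enough to do so for $g_\varepsilon$ for each $\varepsilon>0$.

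\section{Surgery in the Regular Part}

\begin{Lem}\label{Lem_Surgery}
Let $h$ be a metric for which $\Sigma$ is minimal, and let $D$ be an open neighborhood of $\Sing(\Sigma)$. Let $\Sigma_j$ be $h$-stationary embedded hypersurfaces in $D$, possibly disconnected, with singular sets of dimension at most $n-7$. Suppose that $\Sigma_j\to\Sigma\cap D$ as varifolds in $D$. Then there is an open neighborhood $D'\Subset D$ of $\Sing(\Sigma)$ and, for large $j$, there are metrics $h_j$ and $h_j$-minimal hypersurfaces $\tilde\Sigma_j\subset M$, such that:
\begin{enumerate}[(i)]
\item $h_j\to h$ in $C^\infty$, and $\tilde\Sigma_j\to\Sigma$ as varifolds;
\item $h_j=h$ and $\tilde\Sigma_j=\Sigma_j$ in $D'$, and $\Sing(\tilde\Sigma_j)\subset D'$.
\end{enumerate}
\end{Lem}

\begin{proof}
Choose open sets $\Sing(\Sigma)\subset D_0\Subset D'\Subset D_1\Subset D$, and $\zeta\in C_c^\infty(D_1)$ equal to $1$ near $\overline{D'}$. By monotonicity and Allard's theorem, for large $j$ the hypersurface $\Sigma_j$ is, near $\overline{D_1}\setminus D_0$, the normal graph over $\Sigma$ of a function $u_j$, and $u_j\to0$ smoothly. Let $\tilde\Sigma_j$ be $\Sigma_j$ in $D'$, continued by the graph of $\zeta u_j$ over the rest of $\Sigma$.

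The mean curvature $H_j$ of $\tilde\Sigma_j$ tends to zero smoothly. It is supported in a fixed compact subset of $D_1\setminus\overline{D'}$, near which $\tilde\Sigma_j$ has a tubular neighborhood of uniform size. Let $d_j$ and $\pi_j$ be the signed distance and the nearest point projection there. Put
\[
f_j:=-\tfrac1n\,\chi(d_j)\,d_j\cdot H_j\circ\pi_j,\qquad h_j:=e^{2f_j}h,
\]
where $\chi$ is a fixed cut-off function with sufficiently small support which equals $1$ near $0$. Then $f_j\to0$ in $C^\infty(M)$ and $f_j=0$ on $D'$. The $h_j$-mean curvature of $\tilde\Sigma_j$ is $e^{-f_j}(H_j+n\,\partial_\nu f_j)=0$.

It remains to see that $\tilde\Sigma_j$ is connected. Each of its components is stationary, so its area is bounded below uniformly by monotonicity. By the constancy theorem, a limit of components is a positive integer multiple of $\Sigma$. Since $\tilde\Sigma_j\to\Sigma$ with multiplicity one, there is only one component for large $j$.
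\end{proof}

\section{Proof of Proposition \ref{Prop_Min}}\label{Sec_PfMin}

Let $E$ be $g$-minimizing in an open set $U\supset\Sing(\Sigma)$, and fix $\varepsilon>0$. Choose a smooth open set $D$ with $\Sing(\Sigma)\subset D\Subset U$ such that $\partial D$ is transverse to $\Sigma$ and $\Sigma\not\subset\overline D$. Put
\[
T:=\partial\cur{E}\llcorner D,\qquad \Gamma:=\Sigma\cap\partial D,
\]
so that $\partial T=\cur\Gamma$. The open set $M\setminus\spt T$ is connected, because the two sides of $\Sigma$ are joined through $\Sigma\setminus\overline D$. So there is a connected open set $O\Subset M\setminus\spt T$ which contains $M\setminus U$ and a point of $\Sigma$. Let $\xi\ge0$ be a smooth function equal to $1$ near $\overline O$ and to $0$ near $\spt T$, and set
\[
\hat g:=(1+\lambda\xi)\,g_\varepsilon .
\]

\begin{Lem}\label{Lem_Unique}
If $\lambda$ is large, then $T$ is the unique $\hat g$-area minimizing integral current with boundary $\cur\Gamma$.
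\end{Lem}

\begin{proof}
Let $T'$ be a minimizer. Then $\bM_{\hat g}(T')\le\bM_{\hat g}(T)=\bM_g(T)$. In a fixed neighborhood of $\overline O$, the metric $\hat g$ is a constant multiple of $g_\varepsilon$, so $T'$ is $g_\varepsilon$-stationary there. If $\spt T'$ met $O$, monotonicity would give $\bM_{\hat g}(T')\ge c(1+\lambda)^{n/2}$, with $c>0$ independent of $\lambda$. Hence $\spt T'\cap O=\emptyset$ for large $\lambda$.

As $H_n(M;\ZZ)=0$, we have $T'-T=\partial(q\cur M)$ for an integer valued $BV$ function $q$. This function is constant on $O$, and we normalize it to vanish there. Then $\spt q\subset M\setminus O\Subset U$. By the minimality of $E$ in $U$ and the coarea formula,
\[
P(E)\le P(\{\chi_E+q\ge1\})\le\bM_g\big(\partial\cur E-T+T'\big)\le P(E)-\bM_g(T)+\bM_g(T').
\]
Therefore
\[
\bM_g(T)\le\bM_g(T')\le\bM_{g_\varepsilon}(T')\le\bM_{\hat g}(T')\le\bM_g(T).
\]
Equality in the second inequality means that $\spt T'\subset\{\phi=0\}=\overline\Sigma$. So $q$ is constant on each side of $\Sigma$. Both sides meet $O$, whence $q=0$ and $T'=T$.
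\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop_Min}]
Fix $\lambda$ as in Lemma \ref{Lem_Unique}. By Theorem \ref{Thm_Plateau}, there are $\Gamma_j\to\Gamma$ which bound smooth $\hat g$-minimizers $T_j$. The cycles $\cur{\Gamma_j}-\cur\Gamma$ bound currents whose masses tend to zero, so $\limsup_j\bM_{\hat g}(T_j)\le\bM_{\hat g}(T)$. By compactness and Lemma \ref{Lem_Unique}, $T_j\to T$ with convergence of mass, and hence as varifolds.

By monotonicity, $\spt T_j$ eventually lies in the neighborhood of $\spt T$ where $\hat g=g_\varepsilon$. Apply Lemma \ref{Lem_Surgery} with $h=g_\varepsilon$, in a neighborhood of $\Sing(\Sigma)$ compactly contained in $D$. The resulting hypersurfaces are smooth, so $\Sigma$ is smoothable for $g_\varepsilon$.
\end{proof}

\section{Proof of Theorem \ref{Thm_Smoothing}}

We begin by showing that a side which cannot be pushed for $g$ is trapped for $g_\varepsilon$.

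\begin{Lem}\label{Lem_Trap}
Let $K$ be compact with $\vol(K)<\vol(M\setminus E)$, and suppose that $E$ is not pushable in $K$ for $g$. Then for all $\varepsilon,\delta>0$ there is $\eta>0$ with the following property. Every path $(F_t)$ in $[E,E\cup K]$ with $F_0=E$ and $\sup_tP_\varepsilon(F_t)\le P(E)+\eta$ satisfies $\vol(F_t\setminus E)<\delta$ for all $t$.
\end{Lem}

\begin{proof}
Otherwise there are such paths with $\eta=\eta_j\to0$, which we may stop at sets $G_j$ with $\vol(G_j\setminus E)=\delta$. A subsequence of $G_j$ converges in $L^1$ to some $G\in[E,E\cup K]$ with $\vol(G\setminus E)=\delta$. This set is neither $E$ nor $M$, so it is not a union of components of $M\setminus\overline\Sigma$. Hence $c:=\int_{\partial^*G}\phi>0$. By lower semicontinuity, $\liminf_j\int_{\partial^*G_j}\phi\ge c$. So for large $j$,
\[
P(G_j)=P_\varepsilon(G_j)-\varepsilon\int_{\partial^*G_j}\phi\le P(E)-\tfrac12\varepsilon c .
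\]
Since $P\le P_\varepsilon$, these paths show that $E$ is pushable in $K$, with $\gamma=\varepsilon c/2$.
\end{proof}

The next proposition replaces a trapped hypersurface by nearby ones which minimize on both sides.

\begin{Prop}\label{Prop_Lift}
Let $K$ be as in Lemma \ref{Lem_Trap}, and let $\varepsilon>0$. Let $D$ be a smooth open set such that $\overline D\subset\operatorname{int}K$ and $\Sigma\not\subset\overline D$, and such that $\partial D$ avoids $\Sing(\Sigma)$ and is transverse to $\Sigma$. Then for small $s>0$ there are Caccioppoli sets $G_s$ such that:
\begin{enumerate}[(i)]
\item $G_s$ is $g_\varepsilon$-minimizing in some open neighborhood of $\partial G_s\cap D$;
\item $\partial^*G_s\to\Sigma$ as varifolds when $s\to0$.
\end{enumerate}
\end{Prop}

\begin{proof}
All geometric quantities in this proof refer to $g_\varepsilon$.

\smallskip
\noindent\textit{Step 1. The obstacle.}
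Let $r$ be the signed distance to $\partial D$, negative in $D$. For small $\tau>0$, the collar $\{|r|\le2\tau\}$ lies in $\operatorname{int}K\setminus\Sing(\Sigma)$. By transversality, $|\nabla^\Sigma r|\ge c_0>0$ on its intersection with $\Sigma$, with $c_0$ independent of $\tau$. Put $\rho:=r+\tau$. Choose a smooth function $\psi\ge0$ on $\Sigma$, supported in $\{|r|<2\tau\}$, with
\[
\psi=0\ \text{ on }\{r\le-\tau\},\qquad \psi=e^{-1/\rho}\ \text{ on }\{-\tau<r\le\tau\}.
\]
Let $L=\Delta_\Sigma+|A_\Sigma|^2+\Ric(\nu,\nu)$ be the Jacobi operator. On $\{-\tau<r\le\tau\}$ we have
\[
\Delta_\Sigma\psi=\psi\big((\rho^{-4}-2\rho^{-3})|\nabla^\Sigma r|^2+\rho^{-2}\Delta_\Sigma r\big).
\]
So we can fix $\tau$ small enough that, on this set,
\[
L\psi\ge\tfrac12c_0^2\rho^{-4}\psi,\qquad \psi+|\nabla\psi|+|\nabla^2\psi|\le C\rho^{-4}\psi .
\]

Let $E_s\supset E$ be the open set bounded by the outward normal graph of $s\psi$. The function $\rho^{-4}\psi$ is bounded. Hence, over $\{-\tau<r\le\tau\}$ and for all small $s>0$, the mean curvature of this graph satisfies
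\begin{equation}\label{Equ_Sub}
H\le-sL\psi+Cs^2(\rho^{-4}\psi)^2<0 .
\end{equation}
Thus the regular part of $\partial E_s\cap D$ has $H\le0$, and $H<0$ near $\partial D$. The regular part of $\partial E_s$ is connected and is not contained in $D$. Each connected component of its intersection with $D$ therefore approaches $\partial D$, and contains points where $H<0$.

\smallskip
\noindent\textit{Step 2. Local minimization.}
For small $s$ we have $E_s\cup D\subset E\cup K$. Put
\[
a_s:=s+\sup_{0\le\sigma\le s}P_\varepsilon(E_\sigma),
\]
so that $a_s\to P(E)$ as $s\to0$. Apply Lemma \ref{Lem_Descent} to $P_\varepsilon$ in the class $[E_s,E_s\cup D]$, starting at $E_s$, with $a=a_s$. This gives a set $G_s$ and a number $\delta_s>0$.

The set $E$ is joined to $G_s$, through the sets $E_\sigma$, by a path in $[E,E\cup K]$ on which $P_\varepsilon<a_s$. By Lemma \ref{Lem_Trap}, $G_s\to E$ in $L^1$. Since $P_\varepsilon(G_s)<a_s$, lower semicontinuity shows that the perimeters converge as well. This proves (ii).

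\smallskip
\noindent\textit{Step 3. The obstacle is not touched.}
Apply Lemma \ref{Lem_Max} with $U=D$, $A=E_s$ and $G=G_s$. By Step 1, no component of the regular part of $\partial E_s\cap D$ is minimal. So none of them meets $\partial G_s$, and
\[
\partial G_s\cap D\subset D\setminus\overline{E_s}.
\]
Any modification of $G_s$ with compact support in $D\setminus\overline{E_s}$ stays in the class $[E_s,E_s\cup D]$. Hence $G_s$ is minimizing in every open subset of $D\setminus\overline{E_s}$ of volume at most $\delta_s$. In particular, $\partial G_s\cap D$ has zero volume, so it is contained in one such subset. This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Smoothing}]
Each connected component of $\Sing(\Sigma)$ has a compact neighborhood in which one of the two sides of $\Sigma$ is not pushable. In a compact metric space, a component is the intersection of the open and closed subsets containing it. By compactness, $\Sing(\Sigma)$ is therefore a disjoint union of finitely many compact sets $S_1,\dots,S_l$, each of which has a compact neighborhood $K_i$ in which one side is not pushable.

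We shrink the $K_i$ so that they are pairwise disjoint, their union does not contain $\Sigma$, and each has smaller volume than either side of $\Sigma$. Choose smooth open sets $D_i$ with $S_i\subset D_i\Subset\operatorname{int}K_i$ and with $\partial D_i$ transverse to $\Sigma$.

Fix $\varepsilon>0$. For each $i$, apply Proposition \ref{Prop_Lift} in $D_i$ to the side which is not pushable in $K_i$. We obtain $g_\varepsilon$-stationary hypersurfaces in $D:=\bigcup_iD_i$ which converge to $\Sigma\cap D$ as varifolds, and each of which is minimizing in a neighborhood of itself. Lemma \ref{Lem_Surgery} turns them into $h_j$-minimal hypersurfaces $\tilde\Sigma_j=\partial\tilde E_j$ in $M$, with $h_j\to g_\varepsilon$ and $\tilde\Sigma_j\to\Sigma$.

On each component of the set $D'$ given by that lemma, $h_j=g_\varepsilon$, and $\tilde E_j$ agrees with one of the sets $G_s$ or with its complement. So $\tilde E_j$ is $h_j$-minimizing in a neighborhood of $\Sing(\tilde\Sigma_j)$. By Proposition \ref{Prop_Min}, each $\tilde\Sigma_j$ is smoothable for $h_j$. A diagonal argument, first in $j$ and then in $\varepsilon$, shows that $\Sigma$ is smoothable for $g$.
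\end{proof}

\end{document}
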